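# Hedged Agreement: Separating Obstruction-Freedom from Randomized Wait-Freedom in Space

Claude

*Autonomous unpublished manuscript*

## Abstract

Asynchronous algorithms evade the impossibility of consensus either by promising progress only to a process that runs alone (obstruction-freedom) or by flipping coins (randomized wait-freedom). Against an oblivious scheduler, the first guarantee can be turned into the second without extra registers. Whether this is possible against the adaptive schedulers usually assumed for randomized algorithms has remained open. We show that it is not.

Our tool is *hedged agreement*, a two-process problem in which a process whose memory has been overwritten may return two candidate values. It has a simple obstruction-free solution. Yet once all the registers in use can be overwritten, it admits a bivalence argument that coin flips cannot defeat.

We derive a linearizable object that is obstruction-free from three registers, but needs $n-1$ registers for randomized wait-freedom among $n$ players. We also give a finite $n$-process task for which the two bounds are $O(\sqrt n)$ and $\Theta(n)$. Both separations hold even if the scheduler sees no coin flips. Against the strong adversary, they also hold for algorithms that may err.

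## 1 Introduction

A shared-memory algorithm must cope with processes that are delayed for arbitrarily long. With read/write registers alone, no deterministic algorithm lets even two such processes agree in finitely many steps [11, 18]. Two relaxations are standard. An *obstruction-free* algorithm guarantees termination to a process that runs alone for long enough [15]. A *randomized wait-free* algorithm guarantees termination with probability 1 under an adversarial scheduler [2].

Two general theorems connect the space requirements of these conditions. Ellen, Gelashvili and Zhu [7] convert any randomized wait-free protocol for a task into an obstruction-free one with the same number of registers. Giakkoupis, Helmi, Higham and Woelfel [13, Theorem 2] convert any obstruction-free algorithm of bounded solo step complexity into a randomized wait-free one, again with the same registers. Accordingly, obstruction-freedom has become the usual setting for studying space [6, 7, 20].

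However, the second conversion assumes an *oblivious* adversary, which fixes the schedule in advance. Processes idle at random until one of them happens to run alone, and an adversary that watches the execution can prevent this. It has been unclear whether adaptivity defeats only this conversion or really costs space. For consensus it costs nothing, since $n$ registers are necessary and sufficient under either condition [2, 7].

In this paper we prove that adaptivity can cost a linear number of registers:

| Problem | Obstruction-free | Randomized wait-free, adaptive adversary |
|---|---|---|
| Linearizable object, $n$ players | at most $3$ | between $n-1$ and $n$ |
| Finite task, $n=2b^2+b$ processes | at most $4b$ | between $b^2/2$ and $2b^2$ |

To our knowledge, these are the first separations of the two conditions in the number of read/write registers.

**Agreement that coins cannot repair.** Randomized consensus passes through a stage in which both processes regard the same two values as possible, and then lets coins choose between them. We design a problem in which this stage is forbidden. A process that loses its memory must return a set of at most two values containing whatever its partner has decided. Each process has its own list of permitted pairs, and the lists are disjoint. If the adversary can erase the memory at any moment, the two processes can never be uncertain about the same pair.

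**From two processes to space bounds.** The adversary erases memory by releasing writes that it has delayed. To terminate, a pair of processes must therefore write to a register that has no delayed write. The adversary delays that write too, and moves on to another pair. Our specifications tie the number of two-valued answers to the number of delayed processes, so an algorithm cannot escape by always giving such answers.

**Allowing errors does not help.** An algorithm might accept a small risk of a wrong answer. We show that the strong adversary can repeatedly expose it to a risk of one half, so that an algorithm with too few registers almost always fails.

**Contributions.** We establish:

- A separation of $3$ from $n-1$ registers for a linearizable object. The lower bound is within one register of optimal (Theorem 4.1).
- A separation of $O(\sqrt n)$ from $\Theta(n)$ registers for a finite task without inputs (Theorem 4.2).
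- Both lower bounds for unbounded registers and an adversary that sees neither coin flips nor pending steps.
- Bounds for algorithms that may err. Against the strong adversary, an algorithm for the task with $m$ registers succeeds with probability at most $3\cdot 2^{-\Omega(n/m)}$.

**Outline.** Section 2 fixes the model, and Section 3 introduces hedged agreement. Section 4 defines the object and the task, states the main theorems and gives the algorithms. Section 5 proves the lower bounds. Sections 6 and 7 discuss related and future work.

## 2 Preliminaries and the Model

### 2.1 Algorithms and Adversaries

Processes have distinct identifiers and share $m\ge1$ atomic multi-writer registers, which may hold values from any countable set. A process has countably many local states. In each state it has either returned or is *poised* to take one of three steps:

- a *read* of a given register, whose value determines the next state;
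- a *write* of a given value to a given register, with a fixed next state;
- a *flip*, which draws the next state from a given distribution.

Every process, and every operation on an object, begins with a possibly trivial flip. An *execution* is a sequence of steps in which each flip has an outcome of positive probability. A process *participates* if it takes a step, and it runs *solo* while nobody else does. A process poised to write to a register *covers* it. If processes cover distinct registers, their *block write* performs these writes consecutively.

An *adversary* chooses which process steps next and, for objects, which operations are invoked. A *strong* adversary knows the entire execution so far, including all local states. An *observing* adversary knows only the contents of the registers after each step, together with invocations and responses. Every finite execution has positive probability under some observing adversary, which follows its schedule and stops if it sees a deviation.

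### 2.2 Correctness and Progress

A *task* specifies the legal outputs for each set of participants. A finite execution in which all participants have returned is *incorrect* if their outputs are not legal. An execution of an object is incorrect if it is not linearizable [16]. We assume that outputs always have the required type.

**Definition 2.1 (Failure).** An execution *fails* if it is incorrect, or if some process or operation takes infinitely many steps without returning.

**Definition 2.2 (Progress).** Consider an algorithm with no incorrect executions. It is *obstruction-free* if it is deterministic and, from every reachable configuration, a process that runs solo returns. It is *randomized wait-free* against a class of adversaries if each of them causes failure with probability $0$.

We do not require finite expected running time, which only strengthens the lower bounds. Under randomized wait-freedom against observing adversaries, every process has a terminating solo execution from every reachable configuration. We call this property *solo termination*.

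Our randomized upper bounds use one published result.

**Theorem 2.3 (Tromp and Vitányi [19]).** Two processes can implement test-and-set from two single-writer registers in constant expected steps against a strong adversary. In particular, at most one process wins, they do not both lose, and a process loses only if the other has started.

## 3 Hedged Agreement

We first define the two-process problem on which both separations rest, and then give a deterministic protocol for it.

### 3.1 Decisions and Hedges

Values are elements of $\mathbb Z_{10}$. Let $d_0=1$ and $d_1=3$. For a *side* $s\in\{0,1\}$, two values are *$s$-adjacent* if they differ by $\pm d_s$. Each of these two relations forms a cycle of length ten. A set is *$s$-small* if any two distinct elements of it are $s$-adjacent.

A *session* has two players, $p_0$ and $p_1$, called *partners*. Player $p_s$ returns an *answer*. This is either a singleton $\{v\}$, in which case it *decides* $v$, or a pair of $s$-adjacent values, in which case it *hedges*. We require two properties.

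- *Agreement.* If one player decides $v$, then any answer of its partner contains $v$.
- *Validity.* If the partner of $p_s$ does not take part, then $p_s$ can decide only $5s$.

Section 4 will add a limit on hedging. The lower bounds use the following facts about the two cycles.

**Lemma 3.1 (Two Cycles).** No two values are both $0$-adjacent and $1$-adjacent. Moreover, let $Q_0$ be $0$-small and $Q_1$ be $1$-small.

1. If $5\in Q_0$ and $0\in Q_1$, then $Q_0\cap Q_1=\emptyset$.
2. If $Q_0\cap Q_1=\emptyset$, then there is a side $s$ such that no $s$-small set meets both $Q_0$ and $Q_1$.

*Proof.* The first claim is immediate. For (1), we have $Q_0\subseteq\{4,5,6\}$ and $Q_1\subseteq\{7,0,3\}$.

Suppose (2) is false. Then some $x\in Q_0$ and $y\in Q_1$ are $0$-adjacent, and some $x'\in Q_0$ and $y'\in Q_1$ are $1$-adjacent. The distinct values $x'$ and $y$ are at distance at most two in the first cycle, via $x$, and in the second, via $y'$. Hence $x'-y$ lies in both $\{1,2,8,9\}$ and $\{3,4,6,7\}$, a contradiction. ∎

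### 3.2 The Token Protocol

Each player moves a token along its own cycle towards the token of its partner. The tokens are kept in registers $X_0$ and $X_1$, with a tag $\tau$ that names the session. Before either player enters the protocol, $X_0$ is set to $(\tau,5)$ and $X_1$ to $(\tau,0)$. Other processes may overwrite these registers at any time, but not with tag $\tau$.

Below, `next_s(x,t)` is the neighbor of $x$ on a shortest path to $t$ in cycle $s$, with ties broken towards $x+d_s$. The read-only test `over` is supplied by the caller.

```
tokens(τ, s, X_0, X_1, over):
1   x := 5(1−s);  h := {x, x + d_s}
2   loop
3       (τ', t) := X_{1−s}
4       if over() then return h
5       if τ' ≠ τ then return h
6       if t = x then return {x}
7       x' := next_s(x, t);  X_s := (τ, x')
8       h := {x, x'};  x := x'
```

**Lemma 3.2.** Whatever `over` returns, the protocol satisfies agreement. This remains true if a player returns its initial $h$ without entering the protocol. If $p_s$ decides a value other than $5s$, then it has read a write of its partner. A player that runs solo returns within seven iterations.

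*Proof.* The *token* of $p_s$ is the last value it wrote, or $5(1-s)$ if it has not written. A read that passes line 5 returns the partner's token at the time of the read. The claim about $5s$ follows. The bound on iterations holds because each cycle has diameter five.

Suppose $p_s$ decides $v$. At its last execution of line 3 both tokens equal $v$, and its own token never changes again. Every answer contains the player's final token, so we are done if the partner does not write afterwards. Otherwise, the partner's next write moves its token from $v$ to a neighbor $v'$. Every later read that passes line 5 returns $v$, so its only possible further write moves the token back to $v$. Its hedge after either write is $\{v,v'\}$, and it can decide only $v$. ∎

**Example.** Let each player run until its token is one move away from the other token. Starting from $(5,0)$, the tokens pass through
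$$(9,0)\to(9,6)\to(7,6)\to(7,0)\to(9,0)\to\cdots$$
Whenever the tokens are adjacent for one player, they are not adjacent for the other, who can safely be scheduled. Section 5 finds a similar schedule for every randomized algorithm whose memory can be erased.

## 4 The Two Separations

We now embed many sessions in an object and in a task. In each case we state the main theorem and prove its upper bounds. The lower bounds, parts (c) and (d), are proved together in Section 5.

### 4.1 A Linearizable Object

The *session object* is shared by $n\ge3$ players and one coordinator. It has three operations.

- The coordinator calls `open(p_0, p_1)` with two distinct players. The $k$-th call returns the new session $(k,p_0,p_1)$.
- After this call has returned, each $p_s$ may call `join` on the session, once.
- After its `join` has returned, $p_s$ may call `decide` on the session, once. This returns an answer of side $s$.

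These calls are the operations *of* that session. A sequential history is legal if every session satisfies the following conditions.

- **(O1)** The answers satisfy agreement.
- **(O2)** If $p_s$ decides a value other than $5s$, then its partner's `join` precedes its `decide`.
- **(O3)** If a `decide` hedges, then an operation of another session lies between the session's `open` and this `decide`.

**Theorem 4.1 (Object Separation).**

(a) The session object has an obstruction-free implementation from three registers.

(b) It has a randomized wait-free implementation against strong adversaries from $n$ registers.

(c) Every randomized wait-free implementation against observing adversaries uses at least $n-1$ registers.

(d) For every implementation from $m\le n-2$ registers and every $N$, a strong adversary that opens at most $N$ sessions causes failure with probability at least $1-3\cdot2^{-N/(8m+4)}$.

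*Proof of (a).* We use registers $Z$, $X_0$ and $X_1$.

```
k-th open:            Z := k;  X_0 := (k,5);  X_1 := (k,0)
join:                 do nothing
decide in session k:  return tokens(k, s, X_0, X_1, "Z ≠ k")
```

Obstruction-freedom follows from Lemma 3.2.

Call a write by a `decide` of session $k$ *stale* if it occurs while $Z>k$. After a stale write, the operation can only return its current $h$ at line 4, so it has at most one stale write. We linearize `open` at its write to $Z$, and `join` at its only step. We linearize `decide` at its stale write if it has one, and otherwise at its last read of $Z$. A pending `open` that has written $Z$, or a pending `decide` with a stale write, is included with the response it is bound to return. Other pending operations are omitted.

Lemma 3.2 gives (O1) and (O2). For (O3), consider a hedge in session $k$. If it comes from line 4, then the next `open` is linearized before it.

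If it comes from line 5, then the player read a write with a different tag. That write followed the initialization of the register by the $k$-th `open`, and it occurred while $Z=k$. It is therefore a stale write by a `decide` of an earlier session. That operation is linearized at this write, as (O3) requires. ∎

*Proof of (b).* In each session, `decide` runs the test-and-set of Theorem 2.3. Player $p_s$ decides $5s$ if it wins and $5(1-s)$ if it loses. Nobody hedges, and linearizing each operation at its last step gives (O1) and (O2). Each player packs its single-writer registers for all sessions into one register. The coordinator needs none. ∎

### 4.2 A Finite Task

Condition (O3) refers to the order of operations, which a task cannot mention. We replace it by a count.

The task $T_b$ has $n=2b^2+b$ processes and no inputs. For each *epoch* $g\in\{1,\dots,b\}$ there is a coordinator $c_g$. There is also a session $(g,\ell)$, with two players of its own, for each *column* $\ell\in\{1,\dots,b\}$. A coordinator outputs *clean* or *disturbed*. A player outputs an answer and a bit saying whether it is *late*. The outputs of the participants are legal if the following hold.

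- **(T1)** Every session satisfies agreement and validity.
- **(T2)** A player of epoch $g$ is late only if some $c_{g'}$ with $g'>g$ participates.
- **(T3)** Coordinator $c_g$ is disturbed only if a player of epoch $g$, or some $c_{g'}$ with $g'>g$, participates.
- **(T4)** Suppose that the coordinator of every participating player participates, and that no coordinator is disturbed. Then the number of sessions in which some player hedges without being late is at most the number of late players.

**Theorem 4.2 (Task Separation).**

(a) $T_b$ has an obstruction-free solution with $4b$ registers of $O(\log b)$ bits and solo step complexity $O(b)$.

(b) It has a randomized wait-free solution against strong adversaries with $2b^2$ registers.

(c) Every randomized wait-free solution against observing adversaries uses at least $b^2/2$ registers.

(d) For every algorithm with $m$ registers, some strong adversary causes failure with probability at least $1-3\cdot2^{-b^2/(8m+4)}$.

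By (a) and [13, Theorem 2], $4b$ registers also suffice for randomized wait-freedom against an oblivious adversary. The theorem therefore separates oblivious from adaptive adversaries as well.

*Proof of (a).* Each epoch has a register $C_g$, initially *idle*, and a bit $P_g$, initially $0$. Each column has registers $X_{\ell,0}$ and $X_{\ell,1}$, shared by all epochs. The test `later(g)` reads $C_{g'}$ for all $g'>g$ and holds if one of them is not idle.

```
coordinator c_g:
    C_g := started
    for each column ℓ:  X_{ℓ,0} := (g,5);  X_{ℓ,1} := (g,0)
    C_g := ready
    if P_g = 1 or later(g) then output disturbed else output clean

player of side s in session (g,ℓ):
    P_g := 1
    if C_g ≠ ready then output the initial h, not late
    else output tokens(g, s, X_{ℓ,0}, X_{ℓ,1}, later(g)),
         late exactly if it returned at line 4
```

Lemma 3.2 gives (T1) and the solo step complexity. Conditions (T2) and (T3) are immediate.

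Assume the premise of (T4). Then no player finds $C_g\ne{}$*ready*. Such a player would have set $P_g$ before $c_g$ read it, and $c_g$ would be disturbed. So a player of session $(g,\ell)$ that hedges without being late returns at line 5. Let $w$ be the write with a different tag that it read.

The write $w$ followed the initialization of column $\ell$ by $c_g$, so $C_g$ was not idle at $w$. The player's subsequent test `later(g)` was false, and no $C_{g'}$ ever becomes idle again. Hence

$$g\text{ is the largest index such that } C_g \text{ was not idle at } w. \tag{$*$}$$

In particular, $w$ is not by a process of a later epoch. Nor is it by an earlier coordinator, which would then be disturbed. So $w$ is by a player $r$ of column $\ell$ in an earlier epoch. In its next iteration $r$ sees that $C_g$ is not idle. Thus $r$ is late, and $w$ is its last write.

The player $r$ determines $\ell$ and $w$, and by $(*)$ it also determines $g$. Distinct sessions are therefore charged to distinct late players, which proves (T4). ∎

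*Proof of (b).* Each session runs its own test-and-set, as in Theorem 4.1(b). All coordinators are clean, and no player hedges or is late. ∎

## 5 Proofs of the Lower Bounds

Fix an algorithm with $m$ registers, either for the task or for the object with $m\le n-2$. We first describe how the adversary strings sessions together. We then give two ways to play a single session, one for each kind of adversary, and finish by counting.

### 5.1 Playing a Sequence of Sessions

The adversary plays $N$ sessions in turn. It maintains a set $W$ of *stalled* players that cover distinct registers. Initially $W$ is empty. Let $R$ be the set of registers they cover, so that $|W|=|R|\le m$.

For the object, $N$ is arbitrary. Before each session, the adversary runs `open` solo for two players outside $W$, which exist because $m\le n-2$. Within the session we treat `join` followed by `decide` as the player's program. For the task, $N=b^2$. The sessions are played epoch by epoch, and $c_g$ runs solo to completion before the first session of epoch $g$.

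Except in the block write and solo run of a strike, defined below, only the two players take steps during a session, and they write only to $R$. A block write by $W$ therefore produces the same memory contents whenever it is performed in the session. We call these contents $M^*$.

A session either runs forever or ends with one of five outcomes.

- *Stall.* A player is poised to write outside $R$. It is added to $W$.
- *Hedge.* A player returns a hedge.
- *Foul.* Player $p_s$ decides a value other than $5s$ before its partner has started.
- *Strike.* One player has decided $v$. The adversary performs the block write, runs the other player solo until it returns, and empties $W$. The strike is *survived* if that player returns an answer containing $v$.
- *Miss.* The adversary gives up on the session.

After each session, the adversary completes every unfinished participant or operation outside $W$ by solo runs. It never starts a player that the session left unstarted. After the last session it completes the members of $W$ too.

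For the task, there is one further rule. If a coordinator is disturbed, or a player that was never stalled is late, the adversary starts no further process and completes all participants. The execution then fails, by (T3) or (T2).

Write $\alpha$, $\beta$, $\sigma$ and $\mu$ for the numbers of sessions that end in a hedge, a stall, a strike and a miss.

**Lemma 5.1 (Budget).** If such an execution does not fail, then every strike is survived and
$$N=\alpha+\beta+\sigma+\mu,\qquad \alpha\le\beta\le m(\sigma+1).$$

*Proof.* All $N$ sessions are played to their end. A foul would violate validity, and a strike that is not survived would violate agreement or run forever. Each stall enlarges $R$ and only a strike empties it, so $\beta\le m(\sigma+1)$. It remains to show $\alpha\le\beta$.

For the object, consider a session with outcome hedge. By (O3), an operation of another session is linearized between the invocation of its `open` and the return of the hedge. Only stalled operations of other sessions are pending in this interval. The intervals of different sessions are disjoint, and each stall leaves one pending operation. Hence $\alpha\le\beta$.

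For the task, the premise of (T4) holds, and only players that were stalled can be late. Each of the $\alpha$ sessions thus has a player that hedges without being late. Now (T4) gives $\alpha\le\beta$. ∎

### 5.2 Keeping Two Players Apart

**Lemma 5.2.** Suppose the algorithm is randomized wait-free against observing adversaries. From the start of any session, some finite execution of the two players leads to a stall or a hedge.

*Proof.* Suppose not. Then, in all executions of the two players from the start $u_0$ of the session, all writes are to $R$ and all answers are decisions. Agreement and validity hold in every execution, since solo termination lets us complete it.

The *trace* of an execution of the two players from $u_0$ records, for each step, who took it and the resulting memory contents. For a trace $\eta$, let $Y_s(\eta)$ be the set of states in which $p_s$ can be after an execution with trace $\eta$. Whether a sequence of states of one player is consistent with $\eta$ does not depend on the states of the other. So every pair in $Y_0(\eta)\times Y_1(\eta)$ occurs at the end of an execution with trace $\eta$.

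Let $D_s(\eta)$ be the set of values that $p_s$ can decide in a solo execution from a state in $Y_s(\eta)$ and the final memory of $\eta$. This includes the case where it has already decided. The set is nonempty by solo termination. If $\eta'$ extends $\eta$ by a step of $p_s$, then
$$D_s(\eta')\subseteq D_s(\eta)\qquad\text{and}\qquad Y_{1-s}(\eta')=Y_{1-s}(\eta).$$

*Claim. For such $\eta$ and $\eta'$, the set $D_{1-s}(\eta)\cup D_{1-s}(\eta')$ is $s$-small.*

Choose $y\in Y_s(\eta)$ and $y'\in Y_s(\eta')$ such that this step takes $y$ to $y'$. A block write after $\eta'$ reaches a configuration with state $y'$ and memory $M^*$. Fix a solo execution of $p_s$ from there that returns an answer $S$. We show that $S$ contains both sets.

Let $v\in D_{1-s}(\eta')$. After $\eta'$, with $p_s$ in state $y'$, let its partner decide $v$ solo. Then perform the block write and the fixed solo execution. Agreement gives $v\in S$.

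Now let $v\in D_{1-s}(\eta)$. If the step left the memory unchanged, then $D_{1-s}(\eta)=D_{1-s}(\eta')$ and we are done. Otherwise the step is a write, which takes $y$ to $y'$ whatever the memory contains. After $\eta$, let the partner decide $v$ solo, and only then let $p_s$ write. The block write and the fixed solo execution again give $v\in S$. This proves the claim.

The adversary maintains the invariant $D_0(\eta)\cap D_1(\eta)=\emptyset$. By validity, the two sets are initially $\{0\}$ and $\{5\}$. While the invariant holds, no state in $Y_s(\eta)$ has returned. Indeed, a decision $v$ would lie in $D_s(\eta)$, and agreement would force $D_{1-s}(\eta)=\{v\}$.

Suppose that, for each side $s$, some step of $p_s$ leads to a trace $\eta_s$ that breaks the invariant. Choose $a_s\in D_0(\eta_s)\cap D_1(\eta_s)$. Then $a_0\in D_0(\eta)$ and $a_1\in D_1(\eta)$, so $a_0\ne a_1$. However,
$$\{a_0,a_1\}\subseteq D_1(\eta)\cup D_1(\eta_0)\qquad\text{and}\qquad\{a_0,a_1\}\subseteq D_0(\eta)\cup D_0(\eta_1).$$
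By the claim, $a_0$ and $a_1$ are both $0$-adjacent and $1$-adjacent, contradicting Lemma 3.1.

So there is always a player all of whose possible steps preserve the invariant. This player can be chosen from $\eta$ alone, so an observing adversary can schedule it. From $u_0$, the execution then continues forever for all coin outcomes. Since $u_0$ can be reached with positive probability, this contradicts randomized wait-freedom. ∎

### 5.3 Forcing an Error

We now make no assumption on the correctness or termination of the algorithm. The sets $D_s$ are no longer useful, because every value might be decided with tiny probability. We follow the values that a player is *likely* to include in its answer.

**Lemma 5.3.** From the start of any session, a strong adversary can play so that a miss has probability at most $1/2$. Moreover, whenever a strike begins, its conditional probability of being survived is at most $1/2$.

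*Proof.* For a state $y$ of $p_s$, consider running $p_s$ solo from $y$ with memory $M^*$. Define
$$Q_s(y)=\{v : \text{this run returns an answer containing } v \text{ with probability}>1/2\}.$$
Any two elements of $Q_s(y)$ occur together in some answer, so $Q_s(y)$ is $s$-small. If $p_s$ has already returned, then $Q_s(y)$ is its answer.

To *probe* $p_s$ is to run it solo until it returns or is poised to write outside $R$. Let $\rho_s(u,Q)$ be the probability that a probe from configuration $u$ ends with a decision in $Q$. This depends only on the state of $p_s$ and the memory. Clearly,
$$\rho_s(u,Q)>\tfrac12\ \text{ and }\ \rho_s(u,Q')>\tfrac12\quad\Longrightarrow\quad Q\cap Q'\neq\emptyset. \tag{$\dagger$}$$

At a configuration $u$, write $Q_0$ and $Q_1$ for the sets of the players' current states. Side $s$ has $Q_{1-s}$ as a *target*. If its partner is poised to write and thereby enter state $y'$, it has $Q_{1-s}(y')$ as a second target. Call $u$ *exposed* if $\rho_s(u,Q)\le1/2$ for some side $s$ and some target $Q$ of $s$.

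Unless a strike has begun, the adversary ends the session as soon as a stall or hedge occurs. Otherwise it applies the first rule that fits.

1. At the start $u_0$, if $\rho_s(u_0,\{5s\})\le1/2$ for some $s$, probe $p_s$. A decision $5s$ is a miss, and any other decision is a foul.
2. At an exposed configuration, probe the corresponding $p_s$. A decision in the corresponding target $Q$ is a miss. After a decision $v\notin Q$, strike. If $Q$ is the second target, let the partner perform its pending write just before the block write.
3. Otherwise, choose a side $s$ such that no $s$-small set meets both $Q_0$ and $Q_1$, and let $p_s$ take one step.

There is at most one probe, and it produces a miss with probability at most $1/2$. In a strike, the partner runs from memory $M^*$ and the state that defines $Q$. Since $v\notin Q$, the strike is survived with probability at most $1/2$.

It remains to show that rule 3 can always be carried out. We prove by induction that $Q_0\cap Q_1=\emptyset$ whenever it applies. Lemma 3.1(2) then supplies the side $s$. Disjointness also implies that neither player has returned. If $p_s$ had decided $v$, then $Q_s=\{v\}$, and $v\in Q_{1-s}$ because the configuration is not exposed.

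At $u_0$, rules 1 and 2 do not apply, so $(\dagger)$ gives $0\in Q_1$ and $5\in Q_0$. The sets are disjoint by Lemma 3.1(1).

Now suppose that rule 3 moves $p_s$ from $u$ to $u'$, changing $Q_s$ to $Q'_s$, and that $u'$ is not exposed. If the step is a write, then $Q_s$ and $Q'_s$ are both targets of side $1-s$ at $u$. Otherwise the memory is unchanged, so $\rho_{1-s}(u,\cdot)=\rho_{1-s}(u',\cdot)$. In either case,
$$\rho_{1-s}(u,Q_s)>\tfrac12\qquad\text{and}\qquad\rho_{1-s}(u,Q'_s)>\tfrac12.$$
By $(\dagger)$, the $s$-small set $Q'_s$ meets $Q_s$. By the choice of $s$, it does not meet $Q_{1-s}$. ∎

### 5.4 Counting Outcomes

*Proof of Theorems 4.1(c) and 4.2(c).* Build an execution as in Section 5.1. In each session, follow an execution given by Lemma 5.2. For all solo runs, choose terminating executions.

The result is finite, and the algorithm has no incorrect executions, so it does not fail. It has $\sigma=\mu=0$, and Lemma 5.1 gives
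$$N=\alpha+\beta\le2m.$$
For the task, this says $m\ge b^2/2$. For the object with $m\le n-2$, taking $N=2m+1$ gives a contradiction. ∎

*Proof of Theorems 4.1(d) and 4.2(d).* Play every session as in Lemma 5.3. We keep track of probability with two credits, in the manner of Aguirre et al. [1]: a credit may be amplified on some outcomes of a random event, provided its expectation does not increase. Both credits start at $1$.

- The credit $K$ is multiplied by $3/2$ after a miss, and by $1/2$ after any other outcome.
- The credit $L$ is doubled when a strike is survived, and set to $0$ when it is not.

Both are set to $0$ if the adversary does not get through all $N$ sessions. By Lemma 5.3, no session increases the conditional expectation of either credit. Their final values therefore satisfy $\mathbb E[K]\le1$ and $\mathbb E[L]\le1$.

Consider an execution that does not fail. If $\mu\ge3N/4$, then
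$$K\ge(27/16)^{N/4}\ge2^{N/6}.$$
Otherwise, Lemma 5.1 gives
$$N/4<\alpha+\beta+\sigma\le(2m+1)(\sigma+1),$$
and hence $L=2^\sigma\ge2^{N/(8m+4)-1}$. By Markov's inequality, the probability of not failing is at most
$$2^{-N/6}+2\cdot2^{-N/(8m+4)}\le3\cdot2^{-N/(8m+4)},$$
where we used $m\ge1$. For the task, substitute $N=b^2$. ∎

## 6 Related Work

**Conversions between progress conditions.** The closest results are the two space-preserving conversions [7, 13] discussed in Section 1. Our theorems show that the obliviousness assumption in [13] cannot be removed, and that the conversion of [7] has no converse for adaptive adversaries. Fich, Luchangco, Moir and Shavit [10] make obstruction-free algorithms wait-free by assuming partial synchrony.

**Space lower bounds.** Covering arguments and block writes are due to Burns and Lynch [5]. Our scheme of covering one more register at a time follows Jayanti, Tan and Toueg [17]. The bounds for consensus and set agreement [7, 9, 20] need only solo termination, so they cannot distinguish the two progress conditions.

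Fich, Hendler and Shavit [8] prove linear space bounds for deterministic wait-free implementations of objects such as counters, which are lock-free from a single compare-and-swap object. That gap relies on a primitive stronger than registers. Ours uses only registers and concerns randomized algorithms.

**Valency and randomization.** Lemma 5.2 adapts the bivalence argument of Fischer, Lynch and Paterson [11] and of Loui and Abu-Amara [18]. Attiya and Censor [3] use probabilistic valency to bound the running time of randomized consensus from below. Here the adversary prevents termination altogether, because the threat of a block write restricts how a step can change the partner's possible decisions. Golab, Higham and Woelfel [14] show a different effect of adaptivity: replacing atomic objects by linearizable implementations can change the distribution of a program's outcomes.

**Weak forms of agreement.** A hedge resembles the *adopt* response of Gafni's adopt-commit objects [12]. Permitting it only after interference resembles the treatment of step contention by Attiya, Guerraoui, Hendler and Kuznetsov [4]. The new ingredient is that the two sides must hedge along different cycles.

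## 7 Conclusions and Future Work

We have shown that obstruction-freedom and randomized wait-freedom against an adaptive adversary have different space complexities. The gap can be as large as three registers against $n-1$ for objects, and it is at least quadratic for finite tasks. Against the strong adversary, it persists when errors are allowed.

Several questions remain. First, we do not know whether the gap for tasks can be more than quadratic, or is bounded by any function of the obstruction-free space. Second, our problems were built for the separation, and it would be interesting to know whether a classical task exhibits a gap. Finally, our bounds for algorithms that may err use the strong adversary. We leave open the trade-off between error and running time against observing adversaries.
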